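\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\GalQ}{{\rm Gal}_{\Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Elliptic curves with Galois-stable subgroups of order 4]
{A short count of elliptic curves with Galois-stable cyclic subgroups of order 4}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Galois-stable cyclic subgroups of order 4 of an elliptic curve over $\Q$
occur in pairs. Write $N_i(X)$ for the number of curves of height at most $X$
having $i$ or more pairs. Pomerance and Schaefer proved that
$N_1(X)=c_{1,1}X^{1/3}+c_{1,2}X^{1/6}+O(X^{0.105})$, that
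$|N_2(X)-c_{2,1}X^{1/6}|\le X^{1/12}/\exp((\log X)^{3/5+o(1)})$, and that
$N_3(X)=0$. We give a simpler proof of these statements, with no loss in the
error terms. A curve with two pairs is described, without case distinctions,
by a squarefree integer and a primitive Pythagorean triple. We count such
curves by comparing the triples with the squares, for which the corresponding
count is known exactly.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of an elliptic curve $E/\Q$ is called Galois-stable when the
absolute Galois group $\GalQ$ carries it to itself. Each point of order 2 on
$E$ lies in two cyclic subgroups of order 4, and either both are Galois-stable
or neither is. In the first case we call them a \emph{pair}.

Among the equations $y^2=x^3+Ax+B$ for $E$ with $A,B\in\Z$, exactly one is
\emph{minimal}, meaning that no prime $\ell$ satisfies both $\ell^4\mid A$ and
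$\ell^6\mid B$. The \emph{height} of $E$ is $\max\{4|A|^3,27B^2\}$ for this
equation. Write $N_i(X)$ for the number of $\Q$-isomorphism classes of curves
of height at most $X$ having $i$ or more pairs. Pomerance and Schaefer
\cite{PS} proved that $N_i(X)=0$ for $i>2$ and that, as $X\to\infty$,
\begin{gather}
N_1(X)=c_{1,1}X^{1/3}+c_{1,2}X^{1/6}+O(X^{0.105}),\label{eq:one}\\
|N_2(X)-c_{2,1}X^{1/6}|\le X^{1/12}/\exp((\log X)^{3/5+o(1)}).\label{eq:two}
\end{gather}
The constants are given in Section~\ref{sec:notation}. In this article we
reprove all of this. Most of the work in \cite{PS} goes into \eqref{eq:two},
from which \eqref{eq:one} is then deduced with the help of a lattice point
count. We simplify that work in two ways.

First, in Section~\ref{sec:param} we read off the curves with two pairs from
the gaps between the roots of the cubic. The gaps are $3rm^2$ and $3rn^2$,
where $m,n$ are the legs of a primitive Pythagorean triple, and the equation
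is minimal exactly when $r$ is squarefree. This is an integral form of the
parametrization by the unit circle in \cite[Prop.~3.4]{PS}. It needs no
resultant and no division into cases at the primes 2 and 3.

Second, we avoid computing any secondary terms. The problem has become that
of counting solutions of $rh\le T$, where $r$ is squarefree and $h$ runs over
a sequence whose counting function is close to $\kappa\sqrt t$. In
\cite[\S\S5.3--5.6]{PS} the three pieces of the hyperbola method are evaluated
separately. This calls for an asymptotic formula for the tail of a lattice sum
and for estimates of eight sums involving the M\"obius function, and it
produces three secondary terms that cancel in the end. In
Section~\ref{sec:squares} we instead compare the sequence $h$ with the
sequence $j^2/\kappa^2$. For the latter the count is exactly
$\lfloor\kappa^2T\rfloor$, because a positive integer is a squarefree number
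times a square in just one way. The part of the count that is delicate to
evaluate is nearly the same for the two sequences, so it need not be evaluated.

The deduction of \eqref{eq:one}, in Section~\ref{sec:one}, keeps the plan of
\cite{PS}. We discard the singular cubics before sieving, so that a single
M\"obius inversion yields both terms. We also supply the details of a reduction
to convex regions that is sketched in \cite{PS}.

Beyond textbook facts we quote two theorems: that of Huxley \cite{Hu} on
lattice points in convex regions, and that of Walfisz \cite{Wa} on the number
of squarefree integers. Both are also quoted in \cite{PS}. No result of
\cite{PS} is used in our proofs.

As for other earlier work, the orders of magnitude of $N_1$ and $N_2$ come
from Harron and Snowden \cite{HS}. Cullinan, Kenney and Voight \cite{CKV}
obtained the first term of \eqref{eq:one} with error $O(X^{1/6})$. The
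coordinates $(a,b)$ of Section~\ref{sec:one} are theirs, and the criterion of
Section~\ref{sec:char} is found in both \cite{CKV} and \cite{PS}. Counting twist
classes first, and then summing over squarefree twists, is also the strategy of
Molnar and Voight \cite{MV} and Molnar \cite{Mo} for isogenies of other
degrees. They carry out the second step with a Tauberian theorem.

\section{Notation}
\label{sec:notation}

A \emph{model} is an equation $y^2=f(x)=x^3+Ax+B$, where $A,B\in\Z$ and $f$ has
distinct roots. Its \emph{size} is $\max\{|A/3|^{1/2},|B/2|^{1/3}\}$. Put
\[
\alpha:=108^{-1/6},\qquad T:=\alpha X^{1/6}.
\]
A curve has height at most $X$ if and only if its minimal model has size at
most $T$.

We write $\mu$ for the M\"obius function and $|K|$ for the area of a plane set
$K$. Let
\[
\calR:=\{(a,b)\in\R^2:\ |a^2-3b^2|\le3,\ |2b^3-a^2b|\le2\}.
\]
Let $\calP$ be the set of all $(m,n)$, with $m,n$ coprime positive integers,
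such that $m^2+n^2$ is a square. Thus $(3,4)$ and $(4,3)$ are different members
of $\calP$. Put $h(m,n):=(m^4+m^2n^2+n^4)^{1/2}$. The constants are
\[
c_{1,1}:=\frac{\alpha^2|\calR|}{2\zeta(4)},\qquad
c_{2,1}:=\frac{\alpha}{\zeta(2)}\sum_{(m,n)\in\calP}\frac1{h(m,n)},\qquad
c_{1,2}:=-\frac{3\alpha}{\zeta(2)}-c_{2,1}.
\]
In Section~\ref{sec:numerical} we check that they agree with those of
\cite{PS}, where the values $c_{1,1}=0.95740\ldots$, $c_{2,1}=0.035515\ldots$
and $c_{1,2}=-0.87125\ldots$ are computed.

\section{Characterizing the Galois-stable cyclic subgroups of order 4}
\label{sec:char}

\begin{prop}
\label{prop:criterion}
Let $y^2=f(x)$ be a model and let $e$ be a root of $f$. If $e$ is an integer
and $f'(e)$ is the square of an integer, then both cyclic subgroups of order
$4$ containing $(e,0)$ are Galois-stable. Otherwise neither is.
\end{prop}

\begin{proof}
The four points $R$ with $2R=(e,0)$ fall into two classes $\{\pm R\}$. These
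generate the two subgroups and have different $x$-coordinates. By the
duplication formula
\[
x(2R)-e=\Big(\frac{(x(R)-e)^2-f'(e)}{2y(R)}\Big)^2,
\]
the two $x$-coordinates are $e\pm\sqrt{f'(e)}$.

The group generated by $R$ is Galois-stable if and only if $\sigma R=\pm R$ for
every $\sigma\in\GalQ$, that is, if and only if $x(R)\in\Q$. In that case $2R$
is rational, so the algebraic integers $e$ and $\sqrt{f'(e)}$ lie in $\Q$, and
hence in $\Z$. Conversely, if they lie in $\Z$, then both $x$-coordinates are
rational.
\end{proof}

\begin{cor}
\label{cor:three}
We have $N_i(X)=0$ for $i>2$.
\end{cor}

\begin{proof}
Three pairs would require three real roots with $f'$ positive at each. But $f'$
is negative at the middle root.
\end{proof}

\section{Counting curves with at least one pair}
\label{sec:one}

Let $W(T)$ be the number of models of size at most $T$, minimal or not, each
counted as many times as it has pairs.

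\begin{prop}
\label{prop:W}
For $T>0$ we have $2W(T)=\#(T\calR\cap\Z^2)-6\lfloor T\rfloor-1$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:criterion}, a pair corresponds to a solution of
$f(b)=0$, $f'(b)=a^2$ in integers, where $a\ne0$ is determined up to sign.
These equations say that
\[
A=a^2-3b^2,\qquad B=2b^3-a^2b.
\]
So the bound on the size says that $(a,b)\in T\calR$. Since
$f(x+b)=x(x^2+3bx+a^2)$, the lattice points for which $f$ has a repeated root
are $(0,k)$ and $(\pm3k,2k)$ with $k\in\Z$. At such a point $|A|=3k^2$ and
$|B|=2|k|^3$. Hence $6\lfloor T\rfloor+1$ of them lie in $T\calR$.
\end{proof}

We need the following theorem of Huxley \cite{Hu}. Let $K\subset\R^2$ be a
compact convex region, in any position, bounded by finitely many closed arcs,
each smooth with nowhere vanishing curvature. Then
\begin{equation}
\label{eq:huxley}
\#(TK\cap\Z^2)=|K|T^2+O_K(T^{0.63})\qquad(T\ge1).
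\end{equation}
(Any exponent above $131/208$ is admissible.) The estimate is trivially true
also when $K$ is empty or a single point.

\begin{lemma}
\label{lem:region}
The estimate \eqref{eq:huxley} holds for the nonconvex region $\calR$.
\end{lemma}

\begin{proof}
On $\calR$ we have $|b|^3=|Ab+B|\le3|b|+2$, with $A,B$ as above. So $|b|\le2$
and $a^2\le15$, and $\calR$ lies in the closed disc $K_0$ of radius 5 about
the origin.

Let $F$ be either $(a^2-3b^2)/3$ or $b(2b^2-a^2)/2$. It is a product of two or
three pairwise non-proportional real linear forms $\lambda_i$, whose zero
lines cut the plane into four or six open sectors. On each sector, $\log|F|$
has nonzero radial derivative and negative definite Hessian
$-\sum(d\lambda_i/\lambda_i)^2$. So the part of the sector where $|F|\ge1$ is a
closed, strictly convex set, bounded by a smooth curve of nonvanishing
curvature. Call the ten sets so obtained $K_1,\dots,K_{10}$.

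Let $\calR^\circ$ be defined like $\calR$, but with strict inequalities. In
terms of indicator functions,
\[
\one_{\calR^\circ}=\one_{K_0}\prod_{j=1}^{10}(1-\one_{K_j})
=\sum_{J\subseteq\{1,\dots,10\}}(-1)^{\#J}\one_{K_J},
\qquad K_J:=K_0\cap\bigcap_{j\in J}K_j.
\]
Each $K_J$ is compact and strictly convex, so it has interior points unless it
is empty or a single point. Its boundary lies on the circle $\partial K_0$ and
the four curves $F=\pm1$. No two of these five algebraic curves share a
component, so they meet in finitely many points, and $\partial K_J$ consists of
finitely many arcs. Thus \eqref{eq:huxley} holds for every $K_J$, and by
linearity for $\calR^\circ$. It follows for $\calR$, because
$|\calR|=|\calR^\circ|$ and
$T\calR^\circ\subset T\calR\subset(T+1/T)\calR^\circ$.
\end{proof}

The last step of the next proof uses Theorem~\ref{thm:two}, which does not
depend on this section.

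\begin{theorem}
\label{thm:one}
For $X\ge1$ we have $N_1(X)=c_{1,1}X^{1/3}+c_{1,2}X^{1/6}+O(X^{0.105})$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:W} and Lemma~\ref{lem:region} give
\[
W(T)=\tfrac12|\calR|T^2-3T+O(T^{0.63})
\]
for $T\ge1$. The same estimate holds for all $T>0$, since $W(T)=0$ for $T<1/2$.

Every model has coefficients $(d^4A,d^6B)$ for a unique integer $d\ge1$ and a
unique minimal model $(A,B)$, and this scaling multiplies the size by $d^2$. By
Corollary~\ref{cor:three}, the minimal models contribute $N_1(X)+N_2(X)$ to
$W(T)$. Since $\sum d^{-1.26}$ converges, M\"obius inversion gives
\[
N_1(X)+N_2(X)=\sum_{d\ge1}\mu(d)W(T/d^2)
=\frac{|\calR|}{2\zeta(4)}T^2-\frac3{\zeta(2)}T+O(T^{0.63}).
\]
Now put $T=\alpha X^{1/6}$ and subtract $N_2(X)=c_{2,1}X^{1/6}+O(X^{1/12})$.
\end{proof}

\section{Counting curves with two pairs}

\subsection{The parametrization by Pythagorean triples}
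\label{sec:param}

\begin{prop}
\label{prop:param}
The minimal models with two pairs are in bijection with the triples $(r,m,n)$,
where $r$ is a squarefree positive integer and $(m,n)\in\calP$. The model
corresponding to $(r,m,n)$ has size $r\,h(m,n)$.
\end{prop}

\begin{proof}
If a model has two pairs, then $f$ has two integer roots, and therefore three.
So consider any model with integer roots $e_1<e_2<e_3$. Write $e_2-e_1=gM$ and
$e_3-e_2=gN$, with $g,M,N$ positive integers and $\gcd(M,N)=1$. Then
\[
f'(e_1)=g^2M(M+N),\quad f'(e_2)=-g^2MN,\quad f'(e_3)=g^2N(M+N).
\]
The numbers $M$, $N$, $M+N$ are pairwise coprime. By
Proposition~\ref{prop:criterion}, there are two pairs if and only if all three
are squares, that is, $(M,N)=(m^2,n^2)$ with $(m,n)\in\calP$.

The roots have sum zero, which says that $3e_2=g(m^2-n^2)$. As 2 is not a
square modulo 3, exactly one of $m,n$ is divisible by 3, and so
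$3\nmid m^2-n^2$. Hence $g=3r$ for a positive integer $r$, and
\[
e_2=r(m^2-n^2),\qquad e_1=e_2-3rm^2,\qquad e_3=e_2+3rn^2.
\]
Conversely, for any integer $r\ge1$ and any $(m,n)\in\calP$, these formulas
define a model with two pairs, and its roots determine $(r,m,n)$.

For a prime $\ell$, the conditions $\ell^4\mid A$ and $\ell^6\mid B$ say that
the monic cubic with roots $e_i/\ell^2$ has integer coefficients, or
equivalently that $\ell^2$ divides each $e_i$. Since
$\gcd(e_1,e_2,e_3)=\gcd(e_2,3r)=r$, the model is minimal if and only if $r$ is
squarefree.

Finally, $A=f'(e_2)-3e_2^2=-3r^2h(m,n)^2$. Since the roots are real,
$27B^2<4|A|^3$, so the size is $|A/3|^{1/2}=r\,h(m,n)$.
\end{proof}

Let $P(t)$ be the number of $(m,n)\in\calP$ with $h(m,n)\le t$. We have shown
that
\begin{equation}
\label{eq:N2}
N_2(X)=\sum_{r\ge1}\mu(r)^2P(T/r).
\end{equation}
A rough estimate for $P$ will be enough.

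\begin{lemma}
\label{lem:triples}
There is a constant $\kappa>0$ such that $P(t)=\kappa t^{1/2}+O(t^{1/3})$ for
all $t>0$.
\end{lemma}

\begin{proof}
By Euclid's parametrization, the members of $\calP$ are $(w^2-v^2,2vw)$ and
$(2vw,w^2-v^2)$, each listed once, where $0<v<w$ are coprime and of opposite
parity. At either point, $h^2$ equals
\[
p_8(v,w):=v^8+14v^4w^4+w^8.
\]
Let $L(t)$ count the integers $0<v<w$ of opposite parity, coprime or not, with
$p_8(v,w)\le t^2$. These are the points of two cosets of $2\Z^2$ lying in
$t^{1/4}\calS$, where $\calS:=\{(v,w)\in\R^2:0<v<w,\ p_8(v,w)\le1\}$ is bounded
with piecewise smooth boundary. For $t\ge1$, the boundary of $t^{1/4}\calS$
meets $O(t^{1/4})$ lattice squares, so
$L(t)=\frac12|\calS|t^{1/2}+O(t^{1/4})$. For $t<1$ we have $L(t)=0$. Thus
$L(t)=\frac12|\calS|t^{1/2}+O(t^{1/3})$ for all $t>0$.

A common divisor of $v$ and $w$ is odd, and removing it preserves their
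parities. Since $\sum d^{-4/3}$ converges,
\[
P(t)=2\sum_{d\ {\rm odd}}\mu(d)L(t/d^4)
=\frac{4|\calS|}{3\zeta(2)}\,t^{1/2}+O(t^{1/3}).\qedhere
\]
\end{proof}

\subsection{Comparing with the squares}
\label{sec:squares}

Let $Q(u)$ be the number of squarefree positive integers up to $u$, and put
\[
\Delta(u):=Q(u)-\frac{u}{\zeta(2)},\qquad
\epsilon(z):=\sup_{u\ge z}\frac{|\Delta(u)|}{\sqrt u}.
\]
The elementary bound $\Delta(u)\ll\sqrt u$ shows that $\epsilon(z)$ is finite.

\begin{prop}
\label{prop:squares}
Let $0<h_1\le h_2\le\cdots$ be real numbers whose counting function
$G(t):=\#\{j:h_j\le t\}$ satisfies $G(t)=\kappa t^{1/2}+O(t^{1/3})$ for all
$t>0$, where $\kappa>0$. Then, uniformly for $T\ge2$ and $z\ge1$,
\[
\sum_{r\ge1}\mu(r)^2G(T/r)=\frac{T}{\zeta(2)}\sum_{j\ge1}\frac1{h_j}
+O\big(T^{1/3}z^{2/3}+\epsilon(z)T^{1/2}\log T\big).
\]
\end{prop}

\begin{proof}
From $j\le G(h_j)\ll h_j^{1/2}$ we see that $\sum1/h_j$ converges and that
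$\sum_{h_j\le T}h_j^{-1/2}\ll\log T$. Since
$\int_0^\infty G(T/u)\,du=T\sum1/h_j$, our task is to bound
\[
D(G):=\sum_{r\ge1}\mu(r)^2G(T/r)-\frac1{\zeta(2)}\int_0^\infty G(T/u)\,du.
\]
Write $D=D_1+D_2$, where $D_1$ comes from $r,u\le z$ and $D_2$ from $r,u>z$.
In $D_2$, each $h_j\le T/z$ contributes $Q(T/h_j)-Q(z)$ to the sum and
$T/h_j-z$ to the integral, and the other $h_j$ contribute nothing. So
\begin{equation}
\label{eq:D2}
\begin{aligned}
|D_2(G)|&=\Big|\sum_{h_j\le T/z}\big(\Delta(T/h_j)-\Delta(z)\big)\Big|\\
&\le2\epsilon(z)\sum_{h_j\le T}(T/h_j)^{1/2}\ll\epsilon(z)T^{1/2}\log T.
\end{aligned}
\end{equation}

Now let $G_0(t):=\lfloor\kappa\sqrt t\rfloor$, the counting function of the
sequence $j^2/\kappa^2$. It satisfies the same hypothesis as $G$, so
\eqref{eq:D2} holds for $G_0$ too. Also $G(t)-G_0(t)\ll t^{1/3}$, whence
\begin{equation}
\label{eq:D1}
D_1(G)-D_1(G_0)\ll\int_0^z(T/u)^{1/3}\,du\ll T^{1/3}z^{2/3}.
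\end{equation}
By \eqref{eq:D2} and \eqref{eq:D1}, the difference $D(G)-D(G_0)$ is within the
stated error.

The sum in $D(G_0)$ counts the solutions of $rj^2\le\kappa^2T$ with $r$
squarefree and $j\ge1$, and every positive integer is uniquely of the form
$rj^2$. The integral equals $\zeta(2)\kappa^2T$. Hence
\[
D(G_0)=\lfloor\kappa^2T\rfloor-\kappa^2T=O(1).\qedhere
\]
\end{proof}

\subsection{The theorem for two pairs}

Put $\omega(u):=(\log u)^{3/5}(\log\log u)^{-1/5}$. Walfisz \cite{Wa} proved
that there is a constant $c_0>0$ such that
\begin{equation}
\label{eq:walfisz}
\Delta(u)\ll u^{1/2}\exp(-c_0\,\omega(u))\qquad(u\ge3).
\end{equation}

\begin{theorem}
\label{thm:two}
There is a constant $c>0$ such that, for $X\ge3$,
\[
N_2(X)=c_{2,1}X^{1/6}+O\big(X^{1/12}\exp(-c\,\omega(X))\big).
\]
In particular, \eqref{eq:two} holds.
\end{theorem}

\begin{proof}
We may assume that $X$ is large. By Lemma~\ref{lem:triples},
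Proposition~\ref{prop:squares} applies to the numbers $h(m,n)$, listed with
multiplicity. Taking $z=T^{1/8}$ and using \eqref{eq:N2}, we get
\begin{equation}
\label{eq:final}
N_2(X)=c_{2,1}X^{1/6}+O\big(T^{5/12}+\epsilon(T^{1/8})\,T^{1/2}\log T\big).
\end{equation}
As $\omega$ is eventually increasing, \eqref{eq:walfisz} gives
$\epsilon(z)\ll\exp(-c_0\,\omega(z))$. The theorem follows, since
$T=\alpha X^{1/6}$, $\omega(T^{1/8})\gg\omega(X)$, and
$\log T=\exp(o(\omega(X)))$.
\end{proof}

\noindent{\bf Remark}.
If $\Delta(u)\ll u^{1/2-\delta}$ for some $0<\delta\le\frac12$, then
\eqref{eq:final} gives the error term $O(X^{1/12-\delta/48}\log X)$. It is
classical that such a $\delta$ exists if $\zeta(s)$ has no zeros in some
half-plane ${\rm Re}\,s>\theta$ with $\theta<1$. A half-plane of this kind is
announced in the preprint \cite{OA}. Nothing above depends on it.

\subsection{The constants and a numerical check}
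\label{sec:numerical}

The region $T\calR$ is the one called $\calR_1'(X)$ in \cite{PS}, so the two
definitions of $c_{1,1}$ agree. The constant $c_{2,1}$ is defined there as
\[
\frac{16\alpha}{15\zeta(2)\zeta(4)}(s_0'+4s_1').
\]
Here $s_0'$ is the sum of $p_8(v,w)^{-1/2}$ over $0<v<w$ of opposite parity,
and $s_1'$ is the same sum over odd $0<v<w$. The map $(v,w)\mapsto(w-v,w+v)$
is a bijection from the first range to the second, and it multiplies $p_8$ by
16. So $4s_1'=s_0'$. Sorting the terms of $s_0'$ by $d=\gcd(v,w)$ gives
\[
s_0'+4s_1'=2s_0'=\sum_{d\ {\rm odd}}\frac1{d^4}\sum_{(m,n)\in\calP}\frac1{h(m,n)}
=\frac{15\zeta(4)}{16}\sum_{(m,n)\in\calP}\frac1{h(m,n)}.
\]
Thus the definitions of $c_{2,1}$ agree, and so do those of $c_{1,2}$.

Formula \eqref{eq:N2} can be written $N_2(X)=\sum_{\calP}Q(T/h(m,n))$, and in
this form it can be tested by hand. For $X=10^{30}$ we have $T=45824.3\ldots$,
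and there are 35 members of $\calP$ with $m<n$ and $h(m,n)\le T$. The first
four, $(3,4)$, $(5,12)$, $(8,15)$ and $(7,24)$, contribute
\[
Q(2089)+Q(290)+Q(174)+Q(76)=1269+178+106+47=1600.
\]
The other 31 contribute 172. Doubling gives $N_2(10^{30})=3544$, which is the
value tabulated in \cite[\S5.7]{PS}.

\end{document}
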